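# A short proof of the interlacing inequalities for spectral minimal partitions of metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann and Kennedy proved two interlacing inequalities between the Dirichlet and Neumann minimal partition energies of a compact metric graph. We give short, self-contained proofs of both. The first follows from one dimension count in a space of functions closed under absolute values. The second follows from Euler's theorem on trails and Wirtinger's inequality. That argument also improves the index shift from $\beta+\ell-1$, where $\beta$ is the Betti number and $\ell$ the number of leaves, to half the number of vertices of odd degree.

## 1. Introduction

### Setting

We use the definitions of [HK], which build on [KKLM]. A *metric graph* consists of a finite set $E$ of compact intervals, the edges, and a partition $V$ of their endpoints into classes, the vertices. Edges may be subdivided freely. The space $H^1$ consists of the continuous real functions that are $H^1$ on each edge. Throughout, $G=(V,E)$ is connected, $\beta=|E|-|V|+1$, and $\ell$ is the number of leaves (vertices of degree one).

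A *cut* of $G$ is a graph $G'=(V',E)$, with the same edges after subdivision, in which each vertex is a subset of a vertex of $G$. Thus $H^1(G)\subset H^1(G')$, and a cut of a cut is a cut. A *$k$-partition* of $G$ consists of $k$ distinct components $G_1,\dots,G_k$ of a cut, called *clusters*. They need not cover $G$. The boundary $\partial G_i$ is the set of vertices of $G_i$ that are proper subsets of vertices of $G$.

Let $\lambda_1(G_i)$ be the minimum of $\int (f')^2/\int f^2$ over nonzero $f\in H^1(G_i)$ vanishing on $\partial G_i$. Let $\mu_2(G_i)$ be the minimum of the same quotient over nonzero $f\in H^1(G_i)$ with mean zero. The minimal energies are

$$
\mathcal L^D_k=\inf\,\max_i\lambda_1(G_i),\qquad \mathcal L^N_k=\inf\,\max_i\mu_2(G_i),
$$

with infima over all $k$-partitions. Both are nondecreasing in $k$, since clusters can be discarded.

In the Dirichlet problem, clusters are understood to have nonempty boundary. This only excludes the uncut graph as a $1$-partition. Admitting it would give $\mathcal L^D_1=0$, making (A) below trivial for $k=\beta$ and (B) false for a circle with $k=1$.

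### The known result

**Theorem 1** (Hofmann and Kennedy [HK, Theorems 1.1 and 1.2]).

$$
\mathcal L^N_k\ \ge\ \mathcal L^D_{k+1-\beta}\qquad\text{for all }k\ge\max\{\beta,1\}, \tag{A}
$$

$$
\mathcal L^D_k\ \ge\ \mathcal L^N_{k+1-\beta-\ell}\qquad\text{for all }k\ge\beta+\ell\ge1. \tag{B}
$$

Related work gives explicit bounds for each energy [HKMP] and connects $\mathcal L^N_k$ with Neumann domains of eigenfunctions [BH]. To my knowledge, Theorem 1 is the best known general interlacing result for the two energies, and the proof in [HK] is the only one.

That proof first develops a calculus of cuts and their ranks (Lemmas 2.4, 2.6, 2.8 and 2.14 there). It then reduces to partitions that cover $G$, using a surgery theorem (Lemma 3.2). For (A), it undoes the cuts one at a time, repairing a test function in three cases at each step (Lemmas 4.3 and 4.5). For (B), it cuts the Dirichlet clusters at the extrema of their eigenfunctions, distinguishes "benign" from "malign" clusters, reglues the pieces, and counts components through a common refinement of two cuts (Section 5).

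### What is new

For (A), we keep two ingredients of [HK]: the positive and negative parts of the cluster eigenfunctions, and the number $|V'|-|V|$. The new step is to impose all continuity conditions at once and observe that the solution space is closed under $f\mapsto|f|$. Such a space automatically has a basis of disjoint functions. This removes the calculus of cuts, the surgery, the induction and the case analysis.

For (B), we use a different argument, which involves no extrema, no regluing and no classification of clusters. It proves a stronger result.

**Theorem 2.** *Let $2q$ be the number of vertices of $G$ of odd degree. Then*

$$
\mathcal L^D_k\ge \mathcal L^N_{k-q}\qquad\text{for all }k>q.
$$

We will see that $q\le\beta+\ell-1$, with strict inequality exactly when some vertex has degree at least four. For example, if all degrees are even, Theorem 2 gives $\mathcal L^D_k\ge\mathcal L^N_k$, however large $\beta$ is.

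Euler tours were used for spectral gap estimates in [N, KN], and trail decompositions were used to build test partitions in [HKMP, Theorem 5.3]. Here we compare both energies on the same trail decomposition.

## 2. Two observations

Fix $\lambda>0$. An $H^1$ function $f$ on a metric graph is *low on $U$* if

$$
\int_U (f')^2\le\lambda\int_U f^2,
$$

and simply *low* if this holds on the whole graph. Two functions are *disjoint* if their product is zero. The *nodal domains* of $f$ are the components of $\{f\ne0\}$, of which there are at most countably many. Since $f'=0$ almost everywhere on $\{f=0\}$, we have:

**(i)** *A linear combination of pairwise disjoint low functions is low.* All cross terms in both integrals vanish.

**(ii)** *A nonzero low function is low on at least one of its nodal domains.* Otherwise, summing the strict reverse inequalities gives a contradiction.

## 3. Proof of (A)

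The following is a form of Yudin's classical theorem on finite-dimensional vector lattices (see [S, Chapter II]).

**Lemma 3.** *Let $W$ be a finite-dimensional vector space of real functions such that $|f|\in W$ whenever $f\in W$. Then $W$ has a basis of pairwise disjoint functions.*

*Proof.* Point evaluations span the dual space $W^*$. Choose points $x_1,\dots,x_n$ whose evaluations form a basis of $W^*$, and let $f_1,\dots,f_n$ be the dual basis, so that $f_i(x_s)=\delta_{is}$. For $i\ne j$, the functions $|f_i+f_j|$ and $|f_i-f_j|$ lie in $W$ and agree at every $x_s$. Hence they are equal, and squaring gives $f_if_j=0$. ∎

*Proof of (A).* Let $\lambda>\mathcal L^N_k$ and $d=k+1-\beta\ge1$. Choose a cut $G'=(V',E)$ with components $G_1,\dots,G_c$ such that $\mu_2(G_i)\le\lambda$ for $i\le k$. It suffices to show that $\mathcal L^D_d\le\lambda$.

**A space of low functions.** For $i\le k$, let $u_i$ be an eigenfunction for $\mu_2(G_i)$. It has mean zero, so its positive and negative parts $u_i^\pm$ are nonzero. Both are low, as one sees by taking $\varphi=u_i^\pm$ in the equation $\int u_i'\varphi'=\mu_2(G_i)\int u_i\varphi$. Extend them by zero to $G'$, and put

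$$
X=\operatorname{span}\{u_1^+,u_1^-,\dots,u_k^+,u_k^-,\ \mathbf 1_{G_{k+1}},\dots,\mathbf 1_{G_c}\}\subset H^1(G').
$$

These $k+c$ generators are nonzero, nonnegative, low and pairwise disjoint. So $X$ has dimension $k+c$, is closed under absolute values, and by (i) consists of low functions.

**The dimension count.** Let $W=X\cap H^1(G)$, which is also closed under absolute values. Continuity at a vertex of $G$ that was split into $s$ parts amounts to $s-1$ linear conditions. So $W$ is defined in $X$ by $|V'|-|V|$ conditions. As $G'$ has $c$ components, $|V'|\le|E|+c$. Therefore

$$
\dim W\ \ge\ (k+c)-(|E|+c-|V|)\ =\ k+1-\beta\ =\ d.
$$

By Lemma 3, $W$ contains nonzero, pairwise disjoint functions $f_1,\dots,f_d$.

**The partition.** By (ii), each $f_i$ is low on one of its nodal domains $U_i\subset G$. The $U_i$ are disjoint, open and connected. Each meets every edge in at most two intervals, so it has finitely many boundary points, and these lie in no $U_j$. Split all these points into vertices of degree one. Then each $U_i$, with its ends added, becomes a separate component $K_i$ of the resulting cut. Since $f_i$ vanishes on $\partial K_i$, we have $\lambda_1(K_i)\le\lambda$.

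If $d=1$, we must also check that $K_1$ is not the uncut graph. As $u_1$ changes sign, it vanishes at a point that is not a leaf. All functions in $X$ vanish there, so the corresponding point of $G$ is either split or lies outside $\overline{U_1}$.

Hence $\mathcal L^D_d\le\lambda$. ∎

## 4. Proof of Theorem 2 and of (B)

We use two textbook facts.

**Wirtinger's inequality.** An interval of length $a$ has $\mu_2=(\pi/a)^2$. On such an interval, $\int(f')^2\ge(\pi/a)^2\int f^2$ if $f$ vanishes at both ends, and $\int(f')^2\ge(\pi/(2a))^2\int f^2$ if $f$ vanishes at one end.

**Euler's theorem.** A connected graph with all degrees even has a closed walk that traverses each edge exactly once.

It follows that $G$ has a cut $\Gamma$ that is a circle if $q=0$, and a disjoint union of $q$ intervals if $q\ge1$. Indeed, join the odd vertices in pairs by $q$ auxiliary edges, unroll an Euler tour into a circle, and delete the auxiliary edges.

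*Proof of Theorem 2.* Let $\lambda>\mathcal L^D_k$ and $h=\pi/\sqrt\lambda$. Choose a $k$-partition with $\lambda_1(G_i)\le\lambda$ for all $i$, and extend the first Dirichlet eigenfunctions of its clusters by zero. This gives nonzero, pairwise disjoint, low functions

$$
f_1,\dots,f_k\in H^1(G)\subset H^1(\Gamma),
$$

each of which vanishes somewhere.

Apply (ii) on $\Gamma$: each $f_i$ is low on one of its nodal domains $U_i\subset\Gamma$. The $U_i$ are disjoint arcs. By Wirtinger's inequality, $U_i$ has length at least $h$ if it contains no endpoint of $\Gamma$, and at least $h/2$ if it contains exactly one.

If $q=0$, the circle $\Gamma$ therefore has length at least $kh$. If $q\ge1$, a component of $\Gamma$ containing $n$ of the arcs has length at least $(n-1)h$. This is trivial for $n\le1$. For $n\ge2$, it holds because no arc contains both endpoints and at most two arcs contain one.

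In either case, summing over the components shows that we can cut $k-q$ intervals of length $h$ out of $\Gamma$. They form a $(k-q)$-partition of $G$, and each has $\mu_2=(\pi/h)^2=\lambda$. Hence $\mathcal L^N_{k-q}\le\lambda$. ∎

*Proof of (B).* In the identity $\sum_{v}(\deg v-2)=2\beta-2$, each leaf contributes $-1$. Each of the other $2q-\ell$ odd vertices contributes at least $1$, and each even vertex at least $0$. Thus $2\beta-2\ge2q-2\ell$, that is,

$$
q\le\beta+\ell-1,
$$

with equality exactly when all degrees are at most three. For $k\ge\beta+\ell$, Theorem 2 and monotonicity now give

$$
\mathcal L^D_k\ \ge\ \mathcal L^N_{k-q}\ \ge\ \mathcal L^N_{k+1-\beta-\ell}. \qquad ∎
$$

This completes the proof of Theorem 1.

## 5. Two complements

Neither of the following is needed above.

**The shift $q$ cannot be lowered for any $q\ge1$.** Let $G$ be the star with $2q$ edges of length one. Its edges form a partition, so $\mathcal L^D_{2q}\le\pi^2/4$. On the other hand, every $(q+1)$-partition has a cluster of length at most $2q/(q+1)$. Nicaise's inequality [N, Théorème 3.1] states that a connected metric graph of total length $a$ has $\mu_2\ge(\pi/a)^2$. Hence

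$$
\mathcal L^N_{q+1}\ \ge\ \frac{\pi^2(q+1)^2}{4q^2}\ >\ \mathcal L^D_{2q}.
$$

So Theorem 2 fails at $k=2q$ if $q$ is replaced by $q-1$. For this graph the shift in (B) is $2q-1$.

**A version for eigenvalues.** Let $0=\mu_1(G)<\mu_2(G)\le\cdots$ be the eigenvalues of the standard Laplacian on $G$. By (i) and the min-max principle, $\mathcal L^D_k\ge\mu_k(G)$. For $k>q\ge1$, Theorem 2 can be sharpened to

$$
\mu_k(G)\ge\mathcal L^N_{k-q}.
$$

To see this, put $\lambda=\mu_k(G)$ and $h=\pi/\sqrt\lambda$. Let $L_1,\dots,L_q$ be the lengths of the components of $\Gamma$, and let $m=\sum_j\lfloor L_j/h\rfloor$. We can cut $m$ intervals of length $h$ out of $\Gamma$, so it suffices to show that $k\le m+q$.

Divide the $j$-th component into $\lfloor L_j/h\rfloor+1$ equal pieces. This gives $m+q$ intervals, each shorter than $h$ and so with $\mu_2>\lambda$. A low function with mean zero on all of them must vanish identically. The first $k$ eigenfunctions of $G$ span a $k$-dimensional space of low functions, so $k\le m+q$.
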